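\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\m}{\mu_{G_N}}
\newcommand{\CMd}{\mathrm{CM}_N(\boldsymbol d)}
\newcommand{\CMtwo}{\mathrm{CM}_N(\mathbf 2)}
\newcommand{\CMonetwo}{\mathrm{CM}_N(\mathbf 1,\mathbf 2)}
\newcommand{\convd}{\stackrel{\mathcal D}{\longrightarrow}}

\title{A short proof of the quenched central limit theorems\\ for the Ising model on random graphs}
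\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short, self-contained proofs of the three central limit theorems of Giardin\`a, Giberti, van der Hofstad and Prioriello for the total spin of the Ising model on random graphs. In a field $B>0$, the random quenched theorem follows from one fact: the mean of a spin is a power series in $\e^{-2B}$ whose coefficients are local and bounded by $2$. This also proves that the limiting variance exists, and it works for every locally convergent graph sequence. At $B=0$ we show that the theorem holds if and only if the finite-volume susceptibility converges to the infinite-volume one. The original proof takes this convergence as an input, and we show that it can fail. The averaged quenched theorem for the configuration model with degrees $1$ and $2$ reduces to a single conditioned sum of independent variables, and the $2$-regular case to a first moment bound.
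\end{abstract}

\section{Introduction and main results}

The total spin of an Ising model on a random graph fluctuates because the spins are random and because the graph is. The \emph{random quenched} measure sees only the first effect, while the \emph{averaged quenched} measure sees both. Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} established a central limit theorem (CLT) under the first measure for locally tree-like graphs, and under the second for two configuration models.

Their random quenched proof starts from the thermodynamic limits of \cite{DM,DGH} and applies the GHS inequality and a convexity argument of Ellis \cite{El}. Their averaged quenched proofs estimate derivatives of averaged ratios of partition functions. For degrees $1$ and $2$ they also need a multivariate CLT for component counts \cite{BdP} and a truncation argument for exponential moments. Our aim is to prove the three theorems without any of these steps, using only textbook analysis and probability.

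This section contains the definitions, the statements and a discussion of earlier work. Section~\ref{two} treats the random quenched measure, and Sections~\ref{three} and~\ref{four} treat the two configuration models.

\subsection{Random graph models}

Throughout, $G_N=([N],E_N)$ is a multigraph on $N$ vertices. When it is random, $Q_N$ denotes its law. The \emph{$k$-ball} of a vertex $v$ is the subgraph induced by the vertices within distance $k$ of $v$, rooted at $v$.

\begin{definition}[Local convergence]
A deterministic sequence $(G_N)$ is \emph{locally convergent} if, for every $k$, the isomorphism class of the $k$-ball of a uniform vertex converges in law to a random finite rooted multigraph.
\end{definition}

The \emph{locally tree-like} random graphs of \cite{GGHP} have this property almost surely. Their limit is the branching process whose root has $D$ children and whose other vertices have the shifted size-biased offspring law, of mean $\nu=\E[D(D-1)]/\E[D]$. We shall not need the two further assumptions of \cite{GGHP}, uniform sparsity and strongly finite mean.

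The \emph{configuration model} $\CMd$ is obtained by giving $d_v\ge1$ half-edges to each vertex $v$ and pairing all half-edges uniformly at random. In $\CMtwo$ all degrees equal $2$. In $\CMonetwo$ there are $n=\lfloor pN\rfloor$ vertices of degree $2$ and $2m=N-n$ vertices of degree $1$, and $N$ runs through the values for which $m$ is an integer.

\subsection{Measures and thermodynamic quantities}

Fix $\beta\ge0$, which we drop from the notation. For $\sigma\in\{-1,1\}^N$ let $S_N=\sum_v\sigma_v$. The random quenched and averaged quenched measures in the field $B\in\R$ are
\[
\m(\sigma)=\frac1{Z_N(B)}\exp\Big(\beta\sum_{uv\in E_N}\sigma_u\sigma_v+BS_N\Big),
\qquad P_N(\sigma)=Q_N\big(\m(\sigma)\big).
\]
A measure and its expectation share the same symbol. The pressure, magnetization and susceptibility are
\[
\psi_N=\frac1N\log Z_N,\qquad
M_N=\psi_N'=\frac{\m(S_N)}N,\qquad
\chi_N=\psi_N''=\frac{\Var_{\m}(S_N)}N,
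\]
where primes denote derivatives in $B$. Note that $M_N$ is odd and $|M_N|\le1$.

\subsection{CLT in random quenched setting}

Let $V_N=(S_N-NM_N(B))/\sqrt N$.

\begin{theorem}[Random quenched CLT]\label{rq}
Let $(G_N)$ be locally convergent and let $\beta\ge0$.
\begin{itemize}
\item[(i)] For $B\ne0$, the limits $M(B)=\lim M_N(B)$ and $\chi(B)=\lim\chi_N(B)$ exist and are finite, $\chi(B)=M'(B)$, and
\[
V_N\convd\mathcal N(0,\chi(B))\qquad\text{w.r.t. }\m .
\]
\item[(ii)] For $B=0$, the limit $\chi(0):=\lim_{h\downarrow0}M(h)/h$ exists in $[0,\infty]$. If it is finite, then $V_N\convd\mathcal N(0,\chi(0))$ w.r.t.\ $\m$ if and only if $\chi_N(0)\to\chi(0)$.
\end{itemize}
\end{theorem}

For a locally tree-like random sequence, the theorem applies to almost every realization. If the pressure $\psi=\lim\psi_N$ exists, as it does in \cite{GGHP}, then $\psi(B)-\psi(0)=\int_0^BM$ by bounded convergence. Hence our $\chi$ is $\psi''$.

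In \cite[Theorem 1.3]{GGHP} the CLT is stated for $B\neq0$, and for $B=0$ with $\beta<\beta_c$, that is, $\nu\tanh\beta<1$. Its variance is defined by the identity
\begin{equation}\label{input}
\chi=\lim_{N\to\infty}\chi_N=\psi'',
\end{equation}
which is quoted as \cite[Theorem 1.1(iv)]{GGHP} and used in the proof. For $B\ne0$, part (i) proves both this convergence and the CLT. For $B=0$, part (ii) proves the CLT from the same input \eqref{input} and shows that this input is necessary. It is not automatic; see Section~\ref{zero}.

\subsection{CLT in averaged quenched setting}

In the next two theorems $\chi=\psi''(B)$, where the pressure $\psi=\lim Q_N(\psi_N)$ is computed in the proofs. They are Theorems 1.5 and 1.6 of \cite{GGHP}.

\begin{theorem}[Averaged quenched CLT for $\CMtwo$]\label{aq2}
Let $G_N=\CMtwo$. For all $\beta\ge0$ and $B\in\R$,
\[
\frac{S_N-P_N(S_N)}{\sqrt N}\convd\mathcal N(0,\chi)\quad\text{w.r.t. }P_N,
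\qquad
\chi=\frac{\e^{-4\beta}\cosh B}{(\sinh^2B+\e^{-4\beta})^{3/2}} .
\]
\end{theorem}

For $0<p<1$, let $K$ be the geometric variable with
\begin{equation}\label{geom}
\prob(K\ge k)=q^k\quad(k\ge0),\qquad q=\frac{2p}{1+p},\qquad \alpha:=\E[K]=\frac{2p}{1-p}.
\end{equation}
Let $y(k)$ be the mean total spin of the Ising model on a line (a path) with $k+2$ vertices.

\begin{theorem}[Averaged quenched CLT for $\CMonetwo$]\label{aq12}
Let $G_N=\CMonetwo$ with $0<p<1$. For all $\beta\ge0$ and $B\in\R$,
\[
\frac{S_N-P_N(S_N)}{\sqrt N}\convd\mathcal N(0,\chi+\sigma_G^2)\qquad\text{w.r.t. }P_N,
\]
where
\begin{equation}\label{sigmaG}
\sigma_G^2=\frac{1-p}2\Big(\Var(y(K))-\frac{\Cov(y(K),K)^2}{\Var(K)}\Big).
\end{equation}
Moreover, $\sigma_G^2>0$ if and only if $\beta>0$ and $B\ne0$.
\end{theorem}

For $p\in\{0,1\}$ the CLT holds with $\sigma_G^2=0$. Indeed, $p=1$ is Theorem~\ref{aq2}, and for $p=0$ the graph is a perfect matching, so $S_N$ is an i.i.d.\ sum. In Section~\ref{variance} we check that \eqref{sigmaG} equals the double series in \cite{GGHP}. The positivity asserted there needs $\beta B\ne0$.

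\subsection{Discussion}

\subsubsection{Proof strategy and earlier work}

For Theorem~\ref{rq} we expand the mean of each spin in powers of $\e^{-2B}$. The $k$th coefficient is bounded by $2$ and depends only on the $k$-ball. The convergence of $\chi_N$ and a bound on the third cumulant can then be read off term by term. Because the bound holds at each vertex, no control of the degrees is required.

The ingredients are known. Lemma~\ref{LY} is the theorem of Lee and Yang \cite{LY}, with its classical proof by the maximum principle. Deducing normal fluctuations from it goes back to Iagolnitzer and Souillard \cite{IS}; see also \cite{LPRS}. Combining analyticity with locality of Taylor coefficients is an idea of Lebowitz and Penrose \cite{LP}. It was used for limits of bounded-degree graphs in \cite{CF}, and for spatial mixing by Regts \cite{Re}, Shao and Ye \cite{SY} and Shao and Shi \cite{SS}. The last two papers are the closest to Lemma~\ref{series}, and prove locality statements of the same kind. Our exchange of two configurations on a cluster is the device of disagreement percolation \cite{vdB}. The upper bound in \eqref{sandwich} is due to Newman \cite{Ne}.

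For Theorem~\ref{aq12}, one could now replace \cite{BdP} by general CLTs for the configuration model \cite{AY,BR,Ja20}. We avoid component counts altogether. The pairs (length, total spin) of the lines are i.i.d.\ vectors conditioned on their total length, so one Fourier integral handles both sources of randomness. This method is due to Bartlett and Le Cam, and Lemma~\ref{cond} is an elementary case of the conditional limit theorems in \cite{Ho,Ja01}.

What we add is the reduction of the theorems of \cite{GGHP} to these few facts, each proved below, and the correction at zero field.

\subsubsection{Violation of CLT at zero field}\label{zero}

Let $G_N$ be the disjoint union of a star with $\lfloor\sqrt N\rfloor$ leaves and a cycle on the remaining vertices. This sequence is locally tree-like with $D\equiv2$, so $\beta_c=\infty$. It is uniformly sparse, since $\sum_vd_v\mathbf 1_{\{d_v\ge3\}}\le\sqrt N$. Thus it meets all the hypotheses of \cite[Theorem 1.3]{GGHP}.

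Take $B=0$ and $\beta>0$. The total spin of the star is $\varepsilon(1+\sum_i\tau_i)$, where the central spin $\varepsilon$ is a fair sign and the $\tau_i$ are independent signs of mean $\tanh\beta$. The cycle is independent of the star and obeys a CLT by \eqref{cycmgf} below. Therefore
\[
V_N\convd\mathcal N(0,\e^{2\beta})+\varepsilon\tanh\beta,
\]
with independent summands. This law is not Gaussian, as its characteristic function has zeros. So at $B=0$ the identity \eqref{input} must be treated as a hypothesis. It does hold for the configuration models considered in \cite{GGHP}.

\begin{proposition}[Zero field for the configuration model]\label{cm0}
Let $G_N=\CMd$. Suppose that the degree $D_N$ of a uniform vertex converges in law to $D$, and that $\E[D_N^2]\to\E[D^2]<\infty$. If $\theta=\tanh\beta$ satisfies $\nu\theta<1$, then
\[
\chi_N(0)\to\chi(0)=1+\frac{\E[D]\,\theta}{1-\nu\theta}
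\]
in probability. Hence, at $B=0$, the law of $V_N$ under $\m$ converges to $\mathcal N(0,\chi(0))$ in probability.
\end{proposition}

This complement is the only place where we rely on results from the literature. The three theorems do not depend on it.

\section{Proofs of random quenched results}\label{two}

\subsection{A power series for the mean spin}

Let $G$ be a finite multigraph with vertex set $V$, and let $b=\e^{-2\beta}\in(0,1]$. For $A\subseteq V$, let $\partial_GA$ be the number of edges with exactly one end in $A$. Define
\[
F_G(\mathbf z)=\sum_{A\subseteq V}b^{\partial_GA}\prod_{u\in A}z_u .
\]
When every $z_u$ equals $\e^{-2B}$, the term of $A$ is proportional to the Ising probability that $A$ is the set of minus spins. For a vertex $v$, write $F_G=F^++z_vF^-$, where $F^\pm$ do not involve $z_v$.

\begin{lemma}[Lee--Yang]\label{LY}
If all $|z_u|<1$, then $F^+\ne0$ and $|F^-|\le|F^+|$. In particular $F_G\ne0$.
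\end{lemma}

\begin{proof}
We use induction on $|V|$, with $F_\emptyset=1$. The polynomial $F^+$ is $F_{G-v}$ with each $z_u$ multiplied by $b$ once for every edge $uv$. So it has no zero in the open unit polydisc. Flipping all spins gives $F^-(\mathbf z)=F^+(1/\mathbf z)\prod_{u\ne v}z_u$.

For $\rho<1$, consider the polynomials $f(\mathbf z)=F^+(\rho\mathbf z)$ and $f^*(\mathbf z)=f(1/\mathbf z)\prod_{u\ne v}z_u$. The first has real coefficients, so $|f^*|=|f|$ when all $|z_u|=1$. It also has no zero in the closed polydisc. The maximum principle, applied to $f^*/f$ in each variable, gives $|f^*|\le|f|$ in the polydisc. Now let $\rho\uparrow1$.
\end{proof}

Recall Carath\'eodory's inequality: if $f(z)=1+\sum_{k\ge1}c_kz^k$ has positive real part in the unit disc, then
\begin{equation}\label{cara}
|c_k|=\lim_{\rho\uparrow1}\Big|\frac1\pi\int_0^{2\pi}\operatorname{Re}f(\rho\e^{\ii x})\,\e^{-\ii kx}\,dx\Big|\le2 .
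\end{equation}

\begin{lemma}[Bounded local coefficients]\label{series}
There is a power series $g_{G,v}(z)=\sum_{k\ge0}c_k(G,v)z^k$, with positive real part in the unit disc, such that $\mu_G(\sigma_v)=g_{G,v}(\e^{-2B})$ for $B>0$. Moreover, $|c_k(G,v)|\le2$, and $c_k(G,v)$ depends only on the $k$-ball of $v$.
\end{lemma}

\begin{proof}
Set all $z_u=z$ and let $g_{G,v}=(1-R)/(1+R)$ with $R=zF^-/F^+$. At $z=\e^{-2B}$ this is the mean of $\sigma_v$. By Lemma~\ref{LY}, $R$ is holomorphic in the disc and $|R|\le|z|$. So $g_{G,v}$ has positive real part, $g_{G,v}(0)=1$, and \eqref{cara} applies.

Let $H$ be the $k$-ball of $v$. Summing over $A\subseteq V(G)$ and $A'\subseteq V(H)$, we have
\begin{equation}\label{pairs}
F_GF_H\,(g_{H,v}-g_{G,v})=2\sum_{A,A'}b^{\partial_GA+\partial_HA'}z^{|A|+|A'|}\big(\mathbf 1_{\{v\in A\}}-\mathbf 1_{\{v\in A'\}}\big).
\end{equation}
Take a nonzero term with $|A|+|A'|\le k$, and let $C$ be the component of $v$ in the subgraph induced by $A\cup A'$. Since $|C|\le k$, every edge meeting $C$ lies in $H$, so $\partial_G=\partial_H$ on subsets of $C$. No edge joins $C$ to the rest of $A\cup A'$, so $\partial_GA=\partial_G(A\cap C)+\partial_G(A\setminus C)$, and likewise for $\partial_HA'$.

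Exchanging $A\cap C$ with $A'\cap C$ therefore preserves both exponents and reverses the sign. It also preserves $A\cup A'$, so it is an involution. Hence \eqref{pairs} is $O(z^{k+1})$. As $F_G(0)=F_H(0)=1$, we get $c_k(G,v)=c_k(H,v)$.
\end{proof}

\subsection{Random quenched CLT: Proof of Theorem \ref{rq}}

Since $\m(\e^{hS_N})=Z_N(B+h)/Z_N(B)$, for every $t\in\R$ we have
\begin{equation}\label{mgf}
\log\m(\e^{tV_N})=N\int_0^{t/\sqrt N}\big(M_N(B+s)-M_N(B)\big)\,ds .
\end{equation}
The CLT follows once this tends to $\chi(B)t^2/2$ for all $t$.

\medskip\noindent\emph{Proof of (i).}
By symmetry we may take $B>0$. Lemma~\ref{series} gives
\[
M_N(B)=\sum_{k\ge0}a_{N,k}\,\e^{-2kB},\qquad a_{N,k}=\frac1N\sum_{v\in[N]}c_k(G_N,v)\in[-2,2].
\]
Each $a_{N,k}$ is the average of a bounded function of the $k$-ball, so it converges as $N\to\infty$. By dominated convergence for this series and its derivative, $M_N\to M$ and $\chi_N\to M'$ on $(0,\infty)$. Also $|M_N''(h)|\le8\sum_kk^2\e^{-kB}$ for $h\ge B/2$. By Taylor's theorem, \eqref{mgf} equals $\chi_N(B)t^2/2+O(N^{-1/2})$. \qed

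\medskip\noindent\emph{Proof of (ii).}
By Lemma~\ref{series}, $M_N$ extends to a holomorphic map of the right half-plane into itself. For $h>0$, apply \eqref{cara} with $k=1$ to $z\mapsto M_N\big(h\frac{1+z}{1-z}\big)/M_N(h)$. This gives $hM_N'(h)\le M_N(h)$. So $M_N(h)/h$ is non-increasing in $h>0$, and its limit at $0$ is $\chi_N(0)$. Then $M(h)/h$ is non-increasing too, and $\chi(0)$ exists. By \eqref{mgf} at $B=0$,
\begin{equation}\label{sandwich}
\frac{M_N(h)}h\,\frac{t^2}2\le\log\m(\e^{tV_N})\le\chi_N(0)\,\frac{t^2}2 ,
\end{equation}
where the lower bound holds for $|t|\le h\sqrt N$ and the upper bound for all $t$. If $\chi_N(0)\to\chi(0)$, we obtain the CLT by letting $N\to\infty$ and then $h\downarrow0$.

For the converse, take $t=\pm\chi_N(0)^{-1/2}$ in the upper bound. Since $\cosh x\ge x^4/24$, we get $\m(V_N^4)\le40\chi_N(0)^2$. The Paley--Zygmund inequality gives $\m(V_N^2\ge\chi_N(0)/2)\ge1/160$. So if $V_N\convd\mathcal N(0,\chi(0))$, then $\chi_N(0)$ is bounded. The fourth moments are then bounded, and the second moments converge to $\chi(0)$. \qed

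\subsection{Zero field: Proof of Proposition \ref{cm0}}

We use four published facts.
\begin{itemize}
\item[(a)] $\CMd$ converges locally in probability to the branching process of Section 1.1 \cite[Chapter 4]{vdH}.
\item[(b)] In a positive field, deleting edges does not increase the mean of a spin \cite{Gr}.
\item[(c)] At zero field, $\mu_G(\sigma_u\sigma_v)\le\sum_\gamma\theta^{|\gamma|}$, where $\gamma$ runs over the self-avoiding paths from $u$ to $v$ and $|\gamma|$ counts edges \cite{Fi}.
\item[(d)] The expected number of directed self-avoiding paths with $\ell\ge1$ edges in $\CMd$ is at most $N\E[D_N]\nu_N^{\ell-1}$, where $\nu_N=\E[D_N(D_N-1)]/\E[D_N]$ \cite[Lemma 5.1]{Ja10}.
\end{itemize}
By passing to subsequences we may assume that (a) holds almost surely. Put $\chi_*=1+\E[D]\theta/(1-\nu\theta)$. Let $T_k$ be the limiting tree cut at depth $k$, with root $o$. By (b), $M(h)\ge\E[\mu_{T_k}(\sigma_o)]$ in any field $h>0$. Dividing by $h$ and using Fatou's lemma gives
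\[
\chi(0)\ge\E\Big[\sum_{u\in T_k}\theta^{\operatorname{dist}(o,u)}\Big],
\]
and the right side tends to $\chi_*$ as $k\to\infty$. Since $\chi_N(0)\ge M_N(h)/h$ for all $h>0$, we obtain $\liminf\chi_N(0)\ge\chi(0)\ge\chi_*$ almost surely. On the other hand, (c) and (d) give $\limsup Q_N(\chi_N(0))\le\chi_*$. Hence $\chi_N(0)\to\chi_*$ in $L^1$ and $\chi(0)=\chi_*$. Theorem~\ref{rq}(ii), applied along further subsequences, gives the CLT. \qed

\section{Proofs for $\CMtwo$}\label{three}

\subsection{Partition functions in one dimension}

The transfer matrix $T_{\sigma\tau}=\e^{\beta\sigma\tau+B(\sigma+\tau)/2}$, $\sigma,\tau\in\{-1,1\}$, has eigenvalues
\[
\lambda_\pm=\e^\beta\Big(\cosh B\pm\sqrt{\sinh^2B+\e^{-4\beta}}\Big),
\qquad\text{and}\qquad
(\log\lambda_+)'=\frac{\sinh B}{\sqrt{\sinh^2B+\e^{-4\beta}}}.
\]
The ratio $r=\lambda_-/\lambda_+=2\sinh(2\beta)/\lambda_+^2$ satisfies $0\le r\le\tanh\beta$ and $r'=-2r(\log\lambda_+)'$. A cycle on $\ell\ge1$ vertices has partition function $\operatorname{Tr}T^\ell=\lambda_+^\ell(1+r^\ell)$. For a constant $C$ depending only on $\beta$,
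\begin{equation}\label{lip}
\big|\big(\log(1+r^\ell)\big)'\big|\le2\ell(\tanh\beta)^\ell\le C .
\end{equation}

\subsection{Averaged quenched CLT: Proof of Theorem \ref{aq2}}

The graph is a disjoint union of cycles, say $\kappa_N$ of them. Form its edges by following one cycle at a time. When $j$ edges remain to be formed, the next one closes the current cycle with probability $1/(2j-1)$. So $Q_N(\kappa_N)\le1+\log N$.

We have $\log Z_N=N\log\lambda_++R_N$, where $0\le R_N\le\kappa_N\log2$ and, by \eqref{lip}, $|R_N'|\le C\kappa_N$. Thus $\psi=\log\lambda_+$, which gives the formula for $\chi$. Moreover $P_N(S_N)=N\psi'(B)+O(\log N)$, and for fixed $t$ Taylor's theorem gives, uniformly in the graph,
\begin{equation}\label{cycmgf}
\log\m\Big(\e^{t(S_N-N\psi'(B))/\sqrt N}\Big)=\frac{\chi t^2}2+O\Big(\frac{\kappa_N}{\sqrt N}\Big).
\end{equation}
So the CLT holds conditionally on $\kappa_N\le N^{1/4}$. By Markov's inequality, the probability of this event tends to $1$. \qed

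\section{Proofs for $\CMonetwo$}\label{four}

The graph consists of $m$ lines and some cycles. Order the lines by their smaller endpoints. Let $k_i$ be the number of interior vertices of line $i$, and let $k_0$ be the number of vertices on cycles. With the notation \eqref{geom}, we have $m/N\to(1-p)/2$ and $n=\alpha m+O(1)$.

\subsection{The lengths of the lines}

\begin{lemma}[Law of the lengths]\label{lengths}\hfill
\begin{itemize}
\item[(a)] $Q_N(k_0)=n/(2m+1)=O(1)$.
\item[(b)] Given $k_0=j$, the vector $(k_1,\dots,k_m)$ has the law of $m$ independent copies of $K$ conditioned to have sum $n-j$.
\item[(c)] If $f(k)=O(k+1)$, then $Q_N(f(k_i))=\E[f(K)]+O(1/N)$ for $1\le i\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split a given vertex of degree $2$ into two vertices of degree $1$. It lies on a cycle exactly when its two halves are the ends of one line. There are now $2m+2$ endpoints, so by symmetry this has probability $1/(2m+1)$.

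(b) To build a pairing with $k_0=j$ and prescribed $k_1,\dots,k_m$, match the endpoints, fill the $n-j$ interior positions with oriented vertices of degree $2$, and pair the remaining half-edges. The number of choices is $(2m-1)!!\,2^{n-j}(n!/j!)\,(2j-1)!!$, which depends only on $j$. So the conditional law is uniform on the vectors with sum $n-j$. The same is true for conditioned geometric variables.

(c) By (b) we may take $i=1$. Following the line from the first vertex of degree $1$ gives
\[
Q_N(k_1\ge k)=\prod_{j=0}^{k-1}u\big((n-j)_+\big),\qquad u(x)=\frac{2x}{2x+2m-1}.
\]
Fix $q_1\in(q,1)$. For large $N$, each factor is at most $q_1$ and differs from $q$ by $O(k/N)$. Hence $Q_N(k_1\ge k)-q^k=O(k^2q_1^k/N)$ uniformly in $k\ge1$. Multiply by $f(k)-f(k-1)$ and sum over $k$.
\end{proof}

\subsection{A conditioned sum}

\begin{lemma}[Conditional CLT]\label{cond}
Let $(K_i,W_i)$ be independent copies of $(K,W)$, where $W$ is discrete, centered, square integrable and uncorrelated with $K$. Let $m\to\infty$, and let $L$ be an integer with $L-\alpha m=O(1)$. Then, conditionally on $\sum_{i\le m}K_i=L$,
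\[
m^{-1/2}\sum_{i\le m}W_i\convd\mathcal N(0,\E[W^2]).
\]
\end{lemma}

\begin{proof}
Let $\varphi(s,x)=\E[\e^{\ii sW+\ii x(K-\alpha)}]$. The law of $(K,W)$ has atoms at some points $(0,w)$ and $(1,w+d)$, with masses $p_0,p_1>0$. So there is $c>0$ such that
\[
|\varphi(s,x)|\le1-p_0-p_1+|p_0+p_1\e^{\ii(x+sd)}|\le\e^{-c(x+sd)^2}
\qquad\text{for }|x+sd|\le\pi .
\]
Put $I_m(t)=2\pi\sqrt m\,\E\big[\e^{\ii t\sum W_i/\sqrt m}\,\mathbf 1_{\{\sum K_i=L\}}\big]$. Fourier inversion over one period gives
\[
I_m(t)=\int_{|x+td|\le\pi\sqrt m}\varphi\Big(\frac t{\sqrt m},\frac x{\sqrt m}\Big)^m\,\e^{-\ii x(L-\alpha m)/\sqrt m}\,dx .
\]
The integrand is bounded by $\e^{-c(x+td)^2}$. By the ordinary CLT it tends to $\exp(-t^2\E[W^2]/2-x^2\Var(K)/2)$. By dominated convergence, the conditional characteristic function $I_m(t)/I_m(0)$ tends to $\exp(-t^2\E[W^2]/2)$.
\end{proof}

\subsection{Averaged quenched CLT: Proof of Theorem \ref{aq12}}

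Given $K$, let $Y$ be the total spin of an Ising line with $K+2$ vertices, so that $\E[Y\mid K]=y(K)$. Define
\[
W=Y-\E[Y]-\eta(K-\alpha),\qquad \eta=\Cov(y(K),K)/\Var(K).
\]
Then $W$ satisfies the hypotheses of Lemma~\ref{cond}.

Given the graph, the spins of different components are independent. So by Lemma~\ref{lengths}(b), given $k_0=j$, the total spin of the lines has the law of
\[
m\E[Y]+\sum_{i\le m}W_i+\eta(n-j-\alpha m)
\qquad\text{conditioned on }\sum_{i\le m}K_i=n-j .
\]
For fixed $j$ the last term is $O(1)$, and the cycles contribute at most $j$ to $|S_N|$. Lemma~\ref{cond} shows that, given $k_0=j$,
\begin{equation}\label{clt12}
\frac{S_N-m\E[Y]}{\sqrt N}\convd\mathcal N\Big(0,\frac{1-p}2\,\E[W^2]\Big).
\end{equation}
The limit does not depend on $j$, and $k_0$ is tight by Lemma~\ref{lengths}(a). So \eqref{clt12} holds under $P_N$. The centering is the right one, because Lemma~\ref{lengths}(a) and (c) give
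\[
P_N(S_N)=mQ_N(y(k_1))+O(1)=m\E[Y]+O(1).
\]
It remains to identify the variance.

\subsection{The limiting variance}\label{variance}

By the law of total variance,
\begin{equation}\label{total}
\frac{1-p}2\,\E[W^2]=\frac{1-p}2\,\E[\Var(Y\mid K)]+\frac{1-p}2\Var\big(y(K)-\eta K\big).
\end{equation}
The last term is \eqref{sigmaG}. Let $Z^{(l)}_\ell$ be the partition function of a line with $\ell$ vertices. A line or cycle with $\ell$ vertices contributes $O(\ell)$ to $\log Z_N$, so Lemma~\ref{lengths}(a) and (c) give
\[
\psi=\frac{1-p}2\,\E\big[\log Z^{(l)}_{K+2}\big].
\]
The first two derivatives of $\log Z^{(l)}_{K+2}$ are $y(K)$ and $\Var(Y\mid K)$, both bounded by $(K+2)^2$. Differentiating under the expectation shows that the first term on the right of \eqref{total} is $\chi$.

By \eqref{total}, $\sigma_G^2=0$ exactly when $y$ is affine. If $\beta B=0$, then $y(k)=(k+2)\tanh B$ is affine. Now let $\beta>0$ and $B\ne0$, and put $w_\sigma=\e^{B\sigma/2}$. Diagonalizing $T$ gives
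\[
Z^{(l)}_\ell=w^{\mathsf T}T^{\ell-1}w=A\lambda_+^\ell(1+ar^\ell),
\]
where $A>0$ and $a\ge0$ are smooth in $B$. Since $(Tw)_\sigma=2\cosh(B+\beta\sigma)w_\sigma$, the vector $w$ is not an eigenvector, so $a>0$. Also $r>0$ and $r'\ne0$. Up to an affine function, $y(\ell-2)$ equals
\[
\gamma_\ell=\big(\log(1+ar^\ell)\big)'=\frac{r^{\ell-1}(a'r+\ell ar')}{1+ar^\ell}.
\]
This sequence tends to $0$ and vanishes for at most one $\ell$, so it is not affine. Hence $\sigma_G^2>0$, and Theorem~\ref{aq12} is proved. \qed

\medskip
To compare with \cite{GGHP}, note that \eqref{sigmaG} is unchanged when $y(K)$ is replaced by $\gamma_{K+2}$. With $\pi_\ell=\prob(K=\ell-2)=\alpha^{\ell-2}/(1+\alpha)^{\ell-1}$ and $\Var(K)=\alpha(1+\alpha)$, it becomes
\[
\sigma_G^2=\frac{1-p}2\sum_{\ell,j\ge2}\gamma_\ell\gamma_j
\Big[\pi_\ell\mathbf 1_{\{\ell=j\}}-\pi_\ell\pi_j\Big(1+\frac{(\ell-2-\alpha)(j-2-\alpha)}{\alpha(1+\alpha)}\Big)\Big].
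\]
The bracket is the covariance $H_{\ell,j}$ of \cite{GGHP}, so this is the limit computed at the end of their Section 4. (In Lemma 4.3 of their arXiv version, the double sum should be read over $\ell\ne j$.)

\end{document}
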